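# Exact asymptotics for the average linear code and the average lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domb, Zamir and Feder proved that random linear codes have the same average error exponent as fully random codes. We prove that the ratio of the two average error probabilities is $1+O(e^{-cN})$, uniformly in the rate. This holds over every finite field and for every memoryless channel outside an explicit class of erasure-like channels. On that class the statement fails, and we find the correct formula with the same precision. For Construction A lattices we remove the upper bound on the modulus and determine the error probability up to a factor $1+o(1)$.

## 1. Introduction

Let $F=\mathbb F_q$, $1\le K\le N$ and $M=q^K$. The *linear ensemble* encodes $u\in F^K$ as $uG+v$, where $G\in F^{K\times N}$ and $v\in F^N$ are independent and uniform. The *i.i.d. ensemble* has $M$ independent uniform codewords.

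Let $W$ be a memoryless channel with input alphabet $F$ and an arbitrary output alphabet. Write $P_{\rm lin}$ and $P_{\rm iid}$ for the two ensemble-average error probabilities under maximum-likelihood decoding. Ties are either counted as errors, as in [1], or broken uniformly at random. Logarithms are natural, and $C,c$ denote positive constants that may change from line to line.

### 1.1 Previous results

**Codes.** Gallager [2] showed that $P_{\rm iid}$ has the random coding exponent at all rates. After work of Dobrushin, Altuğ–Wagner [3] and others, Honda [4] determined $P_{\rm iid}$ up to a factor $1+o(1)$ for discrete memoryless channels at fixed rates below the mutual information. His analysis uses full independence of the codewords.

For the linear ensemble, the best general result I know is that of Domb, Zamir and Feder [1, Theorem 2]: $P_{\rm lin}$ also has the random coding exponent. Their use of de Caen's inequality in fact gives
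$$\frac1q\le \frac{P_{\rm lin}}{P_{\rm iid}}\le \frac e{e-1}$$
when ties are errors. More is known in two special cases. For $q=2$ the codewords are three-wise independent, so Gallager's sharp argument applies below the critical rate. For erasure channels there are exact formulas in terms of ranks of random matrices; see for example [5].

**Lattices.** Theorem 3 of [1] shows that Poltyrev's random coding exponent is tight for Loeliger's Construction A ensemble when $\frac{N}{2K}\log N\lesssim\log q\le o(N)$. Ingber, Zamir and Feder [6] found the exact asymptotics of the standard upper bound on the error probability.

For Haar-random lattices, Poisson approximation goes back to Rogers [7] and Schmidt [8], and Klartag [9] recently proved it in total variation with exponentially small error. These results do not cover Construction A with a given modulus.

### 1.2 New results

Let $p_y$ be the posterior law of a uniform input given the output $y$. Call $W$ a **coset channel** if, almost surely, $p_Y$ is uniform on a coset of an additive subgroup $\Gamma_Y$ of $F$. For prime $q$ these are just the erasure channels, in which each output reveals either everything or nothing.

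**Theorem 1.** *If $W$ is not a coset channel, there are $C,c>0$ depending only on $W$ such that, for all $1\le K\le N$ and under either tie convention,*
$$\left|\frac{P_{\rm lin}}{P_{\rm iid}}-1\right|\le Ce^{-cN}.$$

On these channels, Honda's exact asymptotics for uniform input therefore hold verbatim for linear codes, below, at and above the critical rate. So does any expansion of $P_{\rm iid}$ to any polynomial order of relative accuracy.

For a coset channel, the set $F_0=\{a\in F: a\Gamma_Y\subseteq\Gamma_Y\text{ a.s.}\}$ is a subring of $F$, hence a subfield. Put $q_0=|F_0|$, and define $n$ by $q_0^{\,n}=M$.

**Theorem 2.** *Let $W$ be a coset channel, and count ties as errors. Put*
$$\alpha=\prod_{i=1}^N\frac{|\Gamma_{Y_i}|}{q},\qquad P_0=\mathbb E\Big[1-\prod_{j=0}^{n-1}(1-q_0^{\,j}\alpha)\Big].$$
*Then $|P_{\rm lin}/P_0-1|\le Ce^{-cN}$ for all $1\le K\le N$, with $C,c$ depending only on $W$. If $W$ has positive capacity, the conclusion of Theorem 1 is false for $W$.*

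For the lattice result, let $q$ be prime and $h=q^{1-K/N}$. Loeliger's ensemble with normalized log density $\delta$ is
$$\Lambda=\frac{e^{-\delta}}{h}\,\{b\in\mathbb Z^N: b\bmod q\text{ lies in the row space of }G\}.$$
Let $Z\sim\mathcal N(0,\sigma^2I_N)$. Let $P_{\rm lat}$ be the probability that some nonzero point of $\Lambda$ is at least as close to $Z$ as $0$ is. With $V_N$ the volume of the unit ball, put
$$P_{\rm Poi}=\mathbb E\big[1-\exp(-e^{N\delta}V_N\|Z\|^N)\big],\qquad \mu=\frac{e^{-2\delta}}{2\pi e\sigma^2}.$$
Here $\mu=1$ is capacity and $\mu=2$ is the critical density.

**Theorem 3.** *Fix $\delta$, $\sigma$ and $R_0\in(0,\frac12)$. Uniformly over $R_0\le K/N\le1-R_0$ and over all primes $q$ with $q^{K/N}\ge\sqrt N$,*
$$\left|\frac{P_{\rm lat}}{P_{\rm Poi}}-1\right|\le Ce^{-c\min(N,h^2)}.\tag{1}$$
*Here $h^2\ge N^{R_0}$ always, and $h^2\ge N$ if $K\le N/2$. As $N\to\infty$,*
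$$P_{\rm lat}\sim\begin{cases}\dfrac{\Gamma(2-\mu)}{\mu-1}\,(\pi N)^{-\mu/2}\,e^{-N(\mu-1-\log\mu)/2},&1<\mu<2,\\[2mm](8\pi N)^{-1/2}\,(2/e)^{N/2},&\mu=2,\\[1mm](2\pi N)^{-1/2}\,(4/(e\mu))^{N/2},&\mu>2.\end{cases}\tag{2}$$

For $\mu\ge2$, this shows that the upper bound of [6] is asymptotically exact. For $1<\mu<2$, the true value is smaller than that bound by the factor $\Gamma(3-\mu)<1$.

**Method.** Inclusion–exclusion over codewords is obstructed by the many possible patterns of linear dependence. We cancel the dependent terms using Whitney's broken circuits [10], which play the role of Schmidt's sieve [8] for Haar lattices. What remains is the probability that a linear combination of competing codewords also competes. Entropy growth under addition makes this probability exponentially small, except on coset channels.

## 2. A comparison lemma

For each $k\ge1$ fix a set $\Omega_k\subseteq F^k\setminus\{0\}$ containing the unit vectors, and let $\alpha>0$. A random set $S\subseteq F^K\setminus\{0\}$ has *type* $(\alpha,\Omega)$ if, for all linearly independent $u_1,\dots,u_k$:

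- $\Pr(u_1,\dots,u_k\in S)=\alpha^k$;
- on this event, $\sum_j a_ju_j\in S$ for every $a\in\Omega_k$.

Its $k$-th *defect* is
$$D_k=\max_{u_1,\dots,u_k\text{ independent}}\ \sum_{a\notin\Omega_k\cup\{0\}}\Pr\Big(\sum_j a_ju_j\in S\ \Big|\ u_1,\dots,u_k\in S\Big),$$
with $D_k=0$ for $k>K$. We write $\lambda=M\alpha$.

**Lemma 4.** *Let $S,S'$ have type $(\alpha,\Omega)$, with defects $D_k,D_k'$. For every $m\ge1$,*
$$|\Pr(S=\emptyset)-\Pr(S'=\emptyset)|\le\frac{2\lambda^m}{m!}+\sum_{k=1}^{m-1}\frac{\lambda^k}{k!}(D_k+D'_k).$$

*Proof.* Order $F^K$ linearly, and first regard $S$ as fixed. A *broken circuit* is a minimal linearly dependent subset of $S$ with its least element removed. Call $I\subseteq S$ *good* if it contains no broken circuit. Good sets are independent, and $\emptyset$ is good because $0\notin S$. Let $n_k$ be the number of good $k$-sets.

If $S\ne\emptyset$, its least element lies in no broken circuit. Adding or removing that element therefore pairs off the good sets. Among good sets of size less than $m$, the only unpaired ones are those whose partner has size $m$. Hence, for every $S$,
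$$\Big|\mathbf 1[S=\emptyset]-\sum_{k<m}(-1)^kn_k\Big|\le n_m.\tag{3}$$

For a subspace $U$, let $b(U)$ count the good sets that span $U$. The removed element of a circuit lies in the span of the others. So a subset of $S\cap U$ is good in $S$ exactly when it is good in $S\cap U$. Applying (3) to $S\cap U$ with $m>\dim U$ gives
$$\sum_{U'\subseteq U}(-1)^{\dim U'}b(U')=\mathbf 1[S\cap U=\emptyset].$$
By induction on the dimension, $b(U)$ depends only on the pair $(U,S\cap U)$ up to linear isomorphism, and not on the order.

Give each independent $k$-tuple $\mathbf u$ in $S$, with span $U$, the weight
$$w(\mathbf u)=\frac{b(U)}{\#\{\text{ordered bases of }U\text{ contained in }S\}}.$$
Then $0\le w(\mathbf u)\le1/k!$ and $n_k=\sum_{\mathbf u}w(\mathbf u)$. Moreover, $w(\mathbf u)$ depends only on the set $\{a:\sum a_ju_j\in S\}$. Let $w_k$ be its value when this set is $\Omega_k$.

Now let $S$ be random. Conditionally on $\mathbf u\subseteq S$, we have $w(\mathbf u)=w_k$ except with probability at most $D_k$. If $t_k\le M^k$ is the number of independent $k$-tuples in $F^K$, it follows that
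$$|\mathbb En_k-t_k\alpha^kw_k|\le\frac{\lambda^k}{k!}D_k,\qquad \mathbb En_m\le\frac{\lambda^m}{m!}.$$
The same holds for $S'$, with the same main terms. Take expectations in (3) and subtract. ∎

Let $f:F^N\to[0,1]$ have mean $\alpha>0$. Given $G$, form $S_f$ by including each $u\neq0$ independently with probability $f(uG)$. Linearly independent messages have independent uniform images under $G$. So $S_f$ has type $(\alpha,\Omega)$, where $\Omega_k$ consists of the unit vectors alone.

Call $a\in F^k$ *nontrivial* if it is neither zero nor a unit vector. The defects of $S_f$ satisfy
$$D_k\le\sum_{a\in F^k\text{ nontrivial}}\varepsilon_a,\qquad \varepsilon_a=\mathbb E f\Big(\sum_ja_jB_j\Big),$$
where the $B_j$ are independent with law proportional to $f$.

We compare $S_f$ with the *Bernoulli set*, which contains each $u\ne0$ independently with probability $\alpha$. It has the same type, and $D_k'\le q^k\alpha$.

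We also use *thinning*. Replacing $f$ by $tf$, with $0<t\le1$, multiplies $\alpha$, $\lambda$ and every $\varepsilon_a$ by $t$. It can only increase $\Pr(S_f=\emptyset)$.

**Lemma 5.** *Let $\varepsilon=\max(\alpha,\sup_a\varepsilon_a)$, the supremum being over nontrivial $a$ of all lengths. Then*
$$|\Pr(S_f=\emptyset)-(1-\alpha)^{M-1}|\le C_q\,\varepsilon^{1/(4q)}\min(1,\lambda).$$

*Proof.* Letting $m\to\infty$ in Lemma 4 bounds the left side by $2\varepsilon(e^{q\lambda}-1)$. Put $L=1+\frac1{2q}\log\frac1\varepsilon$. If $\lambda\le L$, this bound is at most $2qe^q\varepsilon^{1/2}\min(1,\lambda)$.

If $\lambda>L$, thin by $t=L/\lambda$ and apply the previous case. Both original probabilities are then at most
$$(1-L/M)^{M-1}+2qe^q\varepsilon^{1/2}\le e^{-L/2}+2qe^q\varepsilon^{1/2}\le C_q\varepsilon^{1/(4q)}.\qquad∎$$

## 3. The error probability and a change of measure

For sequences write $p_y(x)=\prod_ip_{y_i}(x_i)$, and likewise for other conditional laws. Because $v$ is uniform, the transmitted word $x$ is uniform, and $x$ and the output $y$ are jointly independent of $G$. The other codewords are $x+uG$ with $u\ne0$.

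To break ties at random, give the messages independent uniform labels in $[0,1]$ and prefer the smallest. Let $T$ be the label of the transmitted message. If ties are errors, put $T=1$. Define
$$f(b)=\mathbf 1[p_y(x+b)>p_y(x)]+T\cdot\mathbf 1[p_y(x+b)=p_y(x)].$$
Now $\alpha$, $\lambda$ and $\varepsilon$ are functions of $(x,y,T)$, whose law we call $P$. We have
$$P_{\rm lin}=\mathbb E_P\Pr(S_f\ne\emptyset),\qquad P_{\rm iid}=\mathbb E_P[1-(1-\alpha)^{M-1}].\tag{4}$$
Put $P_{\rm u}=\mathbb E_P\min(1,\lambda)$. Then $P_{\rm iid}\ge\mathbb E_P[1-e^{-\lambda/2}]\ge P_{\rm u}/3$.

**The tilted law.** We use Gallager's tilting. For $\rho\in[0,1]$ and a single output letter $y$, put
$$\Sigma_y=\sum_xp_y(x)^{1/(1+\rho)},\qquad \nu_y(x)=\frac{p_y(x)^{1/(1+\rho)}}{\Sigma_y}.$$
Under $Q=Q_\rho$ the pairs $(x_i,y_i)$ are i.i.d. The letter $y_i$ has density proportional to $\Sigma_y^{1+\rho}$ with respect to its law under $P$, and $x_i$ given $y_i$ has law $\nu_{y_i}$. The law of $T$ is unchanged.

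Since $1\le\Sigma_y^{1+\rho}\le q$, the density of $y_i$ lies in $[1/q,q]$. The single-letter conditional entropy $H_\rho=\mathbb E_QH(\nu_{y_1})$ is continuous in $\rho$, by dominated convergence. We abbreviate it to $H$.

Let $A=\{x':\nu_y(x')\ge\nu_y(x)\}$. Then $T\,\mathbf 1_A(x+b)\le f(b)\le\mathbf 1_A(x+b)$ and $|A|\le1/\nu_y(x)$. Hence
$$\lambda\le\bar\lambda:=\frac{Mq^{-N}}{\nu_y(x)}.$$
The single-letter identity $p_y(x)=\Sigma_y^{1+\rho}\nu_y(x)^{1+\rho}$ gives
$$dP=\Theta\,\bar\lambda^{-\rho}\,dQ\tag{5}$$
for a deterministic $\Theta=\Theta(N,K,\rho)>0$.

**Concentration.** Let $(z_i,y_i)$ be any i.i.d. pairs with $z_i\in F$, with conditional law $\pi_{y_i}$ and conditional entropy $H'$. The variable $J=-\log\pi_{y_1}(z_1)$ is nonnegative and satisfies $\mathbb Ee^{J/2}\le\sqrt q$. So for each $\zeta>0$, Chernoff's bound gives
$$\Pr\big(|\log\pi_y(z)+NH'|>\zeta N\big)\le2e^{-\kappa(\zeta)N},\tag{6}$$
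where $\kappa(\zeta)>0$ depends only on $\zeta$ and $q$.

Let $\mathcal T_\zeta$ be the event that
$$e^{-N(H+\zeta)}\le\nu_y(x)\le e^{-N(H-\zeta)},\qquad|A|\ge e^{N(H-2\zeta)},\qquad T\ge e^{-\zeta N}.$$
For fixed $y$ and $t>0$, fewer than $t$ words $x$ have $|A|<t$, since all of them belong to the set $A$ of the least likely one. So the $Q$-probability that the first condition holds and the second fails is at most $e^{-\zeta N}$. Therefore
$$Q(\mathcal T_\zeta^c)\le2e^{-\kappa(\zeta)N}+2e^{-\zeta N}.\tag{7}$$
On $\mathcal T_\zeta$ we have
$$|A|\le e^{N(H+\zeta)},\qquad \sum_b f(b)\ge e^{N(H-3\zeta)},\qquad\frac{f(b)}{\sum_{b'} f(b')}\le e^{4\zeta N}\nu_y(x+b).\tag{8}$$

**Lemma 6.** *Suppose $\xi=\xi(x,y,T)\in[0,1]$ satisfies $\mathbb E_{Q_\rho}\xi\le Ce^{-cN}$ for all $\rho\in[0,1]$. Then for all $K$,*
$$\mathbb E_P[\xi\min(1,\lambda)]\le C'e^{-cN/2}P_{\rm u},$$
*where $C'$ depends only on $C$, $c$ and $q$.*

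*Proof.* Put $g(\rho)=(K/N-1)\log q+H_\rho$. Choose $\rho=0$ if $g(0)\ge0$. Otherwise choose $\rho=1$ if $g(1)\le0$. In the remaining case choose a zero of $g$. In every case $g=g(\rho)$ satisfies $\rho g=\min(0,g)$.

Since $\min(1,\lambda)\le\bar\lambda^\rho$, (5) gives
$$\mathbb E_P[\xi\min(1,\lambda)]\le\Theta\,\mathbb E_Q\xi.$$
On $\mathcal T_\zeta$ we have $\lambda\ge e^{N(g-3\zeta)}$ and $\bar\lambda\le e^{N(g+\zeta)}$. Thus $\min(1,\lambda)\bar\lambda^{-\rho}\ge e^{-4\zeta N}$ there. By (5) and (7), $P_{\rm u}\ge\frac12\Theta e^{-4\zeta N}$ for $N\ge N_0(\zeta,q)$.

Take $\zeta=c/8$. Smaller $N$ are absorbed into $C'$, because $\xi\le1$. ∎

## 4. Proof of Theorem 1

**Lemma 7.** *Let $X',X''$ be independent with law $\nu$ on $F$, and let $a_1,a_2\ne0$. Then $H(a_1X'+a_2X'')\ge H(\nu)$. Equality forces $\nu$ to be uniform on a coset of an additive subgroup.*

*Proof.* Put $U=a_1X'$ and $V=a_2X''$. Then $H(U+V)-H(U)=I(U+V;V)\ge0$.

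If equality holds, the law of $U+t$ is the same for all $t$ in the support of $V$. So the law of $U$ is invariant under the group $\Gamma$ generated by differences of points of that support. Hence $H(U)\ge\log|\Gamma|\ge H(V)=H(U)$. Thus $V$ is uniform on a coset of $\Gamma$, and $X''$ is uniform on a coset of $a_2^{-1}\Gamma$. ∎

For $\mathbf a=(a_1,a_2)\in(F^\times)^2$, let $\pi^{\mathbf a}_y$ be the law of $a_1X'+a_2X''$, where $X',X''$ are independent with law $\nu_y$.

Note that $\nu_y$ is uniform on a coset exactly when $p_y$ is. Since $W$ is not a coset channel, Lemma 7 gives $\mathbb E_QH(\pi^{\mathbf a}_{y_1})>H_\rho$. Both sides are continuous in $\rho$. By compactness there is $\eta>0$ with
$$\log q\ge\mathbb E_QH(\pi^{\mathbf a}_{y_1})\ge H_\rho+3\eta\qquad\text{for all }\rho\text{ and }\mathbf a.\tag{9}$$

For an output sequence $y$, define
$$m(y)=\max\{\pi_y^{\mathbf a}(V):\ \mathbf a\in(F^\times)^2,\ V\subseteq F^N,\ |V|\le e^{N(H+\eta)}\}.$$
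Split $V$ according to whether $\pi^{\mathbf a}_y(z)\le e^{-N(H+2\eta)}$. Then (6) and (9) give
$$\mathbb E_Q\,m(y)\le e^{-\eta N}+2q^2e^{-\kappa(\eta)N}\le Ce^{-c_0N},\qquad c_0=\min(\eta,\kappa(\eta)).$$

Take $\zeta=c_0/16$. We bound $\varepsilon$ on $\mathcal T_\zeta$ using (8).

1. By (9), $\alpha\le q^{-N}e^{N(H+\eta)}\le e^{-2\eta N}$.

2. Suppose $a$ has at least two nonzero entries, say $a_1$ and $a_2$. Condition on the other $B_j$. The laws of $x+B_1$ and $x+B_2$ are bounded by $e^{4\zeta N}\nu_y$. Hence
$$\varepsilon_a\le e^{8\zeta N}\max_w\pi_y^{(a_1,a_2)}(A+w)\le e^{8\zeta N}m(y).$$

3. Suppose $a$ has a single nonzero entry $t\ne1$. The set $V_y=\{z:\nu_y(z)\ge e^{-N(H+\eta)}\}$ contains $A$, has at most $e^{N(H+\eta)}$ elements, and does not depend on $x$. We have
$$\varepsilon_a\le e^{4\zeta N}\,\nu_y\{x':(1-t)x+tx'\in V_y\}.$$
The average of the last factor over $x\sim\nu_y$ is $\pi_y^{(1-t,t)}(V_y)\le m(y)$. There are fewer than $q$ values of $t$.

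Together with (7), these bounds give, uniformly in $\rho$,
$$\mathbb E_Q\varepsilon\le Q(\mathcal T_\zeta^c)+e^{-2\eta N}+(q+1)e^{8\zeta N}\mathbb E_Q\,m(y)\le Ce^{-cN}.$$
By Jensen's inequality, $\xi=\varepsilon^{1/(4q)}$ satisfies the hypothesis of Lemma 6. Now (4) and Lemmas 5 and 6 give
$$|P_{\rm lin}-P_{\rm iid}|\le C_q\,\mathbb E_P[\xi\min(1,\lambda)]\le Ce^{-cN}P_{\rm u}\le3Ce^{-cN}P_{\rm iid}.\qquad∎$$

## 5. Proof of Theorem 2

Here $f=\mathbf 1_B$, where $B=\prod_i\Gamma_{y_i}$ is an $F_0$-subspace of density $\alpha$. Let $L:F^K\to F^N$ be a uniformly random $F_0$-linear map, and put
$$S=\{u\ne0:uG\in B\},\qquad S'=\{u\ne0:L(u)\in B\}.$$
Both sets have type $(\alpha,\Omega)$ with $\Omega_k=F_0^k\setminus\{0\}$.

The set $S'$ is empty exactly when the induced map $F^K\to F^N/B$ is injective. This has probability $\prod_{j<n}(1-q_0^{\,j}\alpha)$, so $P_0=\mathbb E_P\Pr(S'\ne\emptyset)$.

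If $\lambda>1$, then $|F^K|>|F^N/B|$, so both $S$ and $S'$ are nonempty. If $\lambda\le1$, the last factor of the product shows that $\Pr(S'\neq\emptyset)\ge\lambda/q_0$. Thus $P_0\ge P_{\rm u}/q$.

For $t\in F\setminus F_0$, let $N_t$ count the indices $i$ with $t\Gamma_{y_i}\not\subseteq\Gamma_{y_i}$. Put $\xi=\max_t2^{-N_t}$, with $\xi=0$ if $F_0=F$. We claim that each $a\notin F_0^k$ contributes at most $\xi$ to either defect. Choose an entry $a_j=t\notin F_0$.

- For $S$, condition on the images of all the messages other than $u_j$. At each index counted by $N_t$, a set of the form $\{\gamma\in\Gamma_{y_i}:t\gamma+w\in\Gamma_{y_i}\}$ is empty or a coset of a proper subgroup. So the contribution is at most $2^{-N_t}$.
- For $S'$, the vector $\sum_l a_lu_l$ lies outside the $F_0$-span of the $u_l$, so the contribution is $\alpha$. Also $\alpha\le2^{-N_t}$, since $\Gamma_{y_i}\ne F$ at those indices.

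Lemma 4 for $\lambda\le1$, and the observation above for $\lambda>1$, give
$$|\Pr(S=\emptyset)-\Pr(S'=\emptyset)|\le2e^q\xi\min(1,\lambda).$$
By the definition of $F_0$, each $\theta_t=\Pr(t\Gamma_Y\not\subseteq\Gamma_Y)$ is positive. The single-letter output density of $Q$ is at least $1/q$, so $\mathbb E_Q\xi\le\sum_t(1-\theta_t/(2q))^N$. Lemma 6 now proves the first assertion.

Suppose next that $W$ has positive capacity. Then $\theta=|\Gamma_Y|/q$ is less than $1$ with positive probability.

*Case $q_0\ge3$.* By the Bonferroni inequalities,
$$P_0=\frac{M-1}{q_0-1}\,\mathbb E\alpha+O(\mathbb E\lambda^2),\qquad P_{\rm iid}=(M-1)\,\mathbb E\alpha+O(\mathbb E\lambda^2).$$
The ratio $\mathbb E\lambda^2/\mathbb E\lambda=M(\mathbb E\theta^2/\mathbb E\theta)^N$ tends to $0$ at all sufficiently small rates. At those rates $P_{\rm lin}/P_{\rm iid}\to1/(q_0-1)\ne1$.

*Case $q_0=2$.* We have $P_0-P_{\rm iid}=\mathbb E\Delta$, where
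$$\Delta=\prod_{j<n}(1-\alpha)^{2^j}-\prod_{j<n}(1-2^j\alpha).$$
The second product vanishes if $\lambda>1$, and otherwise Bernoulli's inequality applies to each factor. So $\Delta\ge0$.

Suppose $\alpha\le1/8$, an event whose probability tends to $1$. If $\lambda=1$, then $\Delta\ge e^{-1}-21/64>0$. If $1<\lambda<q$, then $\Delta\ge4^{-q}$. For each such $\alpha$, some $K\in\{1,\dots,N\}$ gives $1\le\lambda<q$. Hence for every large $N$, some $K$ has $P_0-P_{\rm iid}\ge c/N$. By the first assertion, this rules out an exponentially small relative difference between $P_{\rm lin}$ and $P_{\rm iid}$. ∎

## 6. Proof of Theorem 3

We may assume $N$ is large. Constants may depend on $\delta,\sigma,R_0$, and all estimates are uniform in $K$ and $q$. The hypotheses give $q\ge\sqrt N$, $h\ge q^{R_0}$ and $q/h\ge q^{R_0}$.

Rescale so that $\Lambda\subseteq\mathbb Z^N$. The noise then has standard deviation $\sigma_1=\sigma e^\delta h$. Put $p=h^{-N}=Mq^{-N}$ and $\varphi(t)=1-e^{-t}$, and define
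$$\lambda(z)=p\,\big(|\mathbb Z^N\cap{\rm Ball}(z,\|z\|)|-1\big),\qquad\lambda_0(z)=pV_N\|z\|^N.$$
Thus $P_{\rm Poi}=\mathbb E\varphi(\lambda_0(Z))$. We compare both $P_{\rm lat}$ and $P_{\rm Poi}$ with $P_*=\mathbb E\varphi(\lambda(Z))$.

Considering the event $\|Z\|\ge\sigma_1\sqrt N$ shows that $P_{\rm Poi}\ge e^{-CN}$. Also $\Pr(\|Z\|\le t\sigma_1\sqrt N)\le(t\sqrt e)^N$. So we can fix a constant $a_0\in(0,\frac15)$ such that $r_0=a_0h\sqrt N$ satisfies
$$\Pr(\|Z\|<r_0)\le e^{-N}P_{\rm Poi}.\tag{10}$$

Comparison with unit cubes shows that a ball of radius $r\ge r_0$ contains between $V_N(r-\sqrt N/2)^N$ and $V_N(r+\sqrt N/2)^N$ integer points. For $r=s\sqrt N$ this number is
$$\big((1+o(1))\sqrt{2\pi e}\,s\big)^N.\tag{11}$$
Put $r_1=0.245\,h\sqrt N$. Then $4r_1<h\sqrt N\le q$. Since $0.245\sqrt{2\pi e}>1.012$, we also have $\lambda(z)\ge1.01^N$ when $\|z\|=r_1$.

### 6.1 Linear relations in a ball modulo $q$

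Let $r_0\le\|z\|\le r_1$ and $s=\|z\|/\sqrt N$. Then $1/s$ and $s/q$ are both $O(q^{-R_0})$.

Let $B$ be the set of nonzero integer points in ${\rm Ball}(z,\|z\|)$. Reduction modulo $q$ is injective on $B\cup\{0\}$, so we regard $B$ as a subset of $F^N\setminus\{0\}$. For $f=\mathbf 1_B$, an error occurs exactly when $S_f\ne\emptyset$, and $M\alpha=\lambda(z)$.

The difficulty is that the defect $D_k$ is a sum of about $q^k$ terms, and $q$ is unbounded.

**Lemma 8.** *There is $c_1>0$ such that $D_k+q^k\alpha\le e^{-c_1N}$ for all $k\le c_1N$.*

*Proof.* We repeatedly use the bound
$$\sum_{j\in\mathbb Z}e^{-(jd-x)^2/(2\tau^2)}\le1+\frac{\sqrt{2\pi}\,\tau}{d}\qquad(d,\tau>0,\ x\in\mathbb R),\tag{12}$$
which follows by comparison with the integral.

*One coefficient.* For $t\in F$, the planar lattice $L_t=\{(i,j)\in\mathbb Z^2:j\equiv ti\bmod q\}$ has covolume $q$. Let $\ell=\ell(t)$ be the length of its shortest nonzero vector. Minkowski's theorem gives $1\le\ell\le\sqrt{2q}<q$. So a shortest vector has $i\not\equiv0$ and determines $t$. Consequently, for $D\ge1$, at most $9D^2$ elements $t$ have $\ell(t)\le D$. Listing the vectors shorter than $\sqrt5$ shows that $\ell(t)\ge\sqrt5$ unless $t\in\{0,\pm1\}$.

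Fix $w\in F^N$, and count pairs $b,b'\in B$ with $b'\equiv tb+w$. Each such pair satisfies
$$1\le\exp\Big(\frac N2-\frac{\|b-z\|^2+\|b'-z\|^2}{4s^2}\Big).$$
Each $(b_i,b_i')$ lies in a fixed coset of $L_t$. That coset consists of points spaced $\ell$ apart on parallel lines spaced $q/\ell$ apart. By (12), the number of pairs is at most
$$\Big[\sqrt e\,\Big(1+\frac{2\sqrt\pi\,s}{\ell}\Big)\Big(1+\frac{2\sqrt\pi\,s\ell}q\Big)\Big]^N.$$
Dividing by $|B|$ and using (11), we get
$$\max_w\Pr(tB_1+w\in B)\le\Big[\frac{\sqrt2+o(1)}{\ell(t)}+O(q^{-R_0})\Big]^N\le\big(C\ell(t)^{-R_0}\big)^N.\tag{13}$$

*Two coefficients.* Let $a_1,a_2\ne0$ and $\tau^2=3s^2/2$. For $t\in F$ put
$$g_i(t)=\sum_{j\equiv t\bmod q}e^{-(j-z_i)^2/(2\tau^2)}.$$
Then $\mathbf 1_B(b)\le e^{N/3}\prod_ig_i(b_i)$. Multiplication by $a_1$ or $a_2$ permutes $F$, so Fourier inversion on $F$ and Hölder's inequality give
$$\sum_{t_1,t_2}g_i(t_1)g_i(t_2)g_i(a_1t_1+a_2t_2+w_i)\le\frac1q\sum_{|\omega|<q/2}|\hat g_i(\omega)|^3.$$
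By Poisson summation,
$$|\hat g_i(\omega)|\le\sqrt{2\pi}\,\tau\big(e^{-2\pi^2\tau^2\omega^2/q^2}+O(e^{-\tau^2})\big).$$
Since $\tau\to\infty$ and $\tau/q\to0$, (12) gives
$$\frac1q\sum_\omega|\hat g_i(\omega)|^3\le(1+o(1))\frac{(2\pi)^{3/2}\tau^3}{\sqrt{6\pi}\,\tau}=(1+o(1))\sqrt3\,\pi s^2.$$
Take the product over $i$, multiply by $e^N$, and divide by $|B|^2$. This yields
$$\max_w\Pr(a_1B_1+a_2B_2+w\in B)\le\big(\tfrac{\sqrt3}2+o(1)\big)^N.\tag{14}$$
The constant $\sqrt3/2$ is the one that appears for Haar lattices in [7, 8].

*Summation.* Let $k\le R_0N/4$, and put $\ell(a)=\max_j\ell(a_j)$. At most $(36D^2)^k$ vectors $a\in F^k$ have $D<\ell(a)\le2D$. Condition on all the $B_j$ except one attaining the maximum, and apply (13). These vectors contribute at most $(C'D^{-R_0/2})^N$ to $D_k$. Sum over $D=D_*,2D_*,4D_*,\dots$, where $D_*$ is a large constant. The vectors with $\ell(a)>D_*$ then contribute at most $e^{-N}$ in total.

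At most $(9D_*^2)^k$ nontrivial vectors remain. Each has $\varepsilon_a\le0.9^N$:

- If $a$ has at least two nonzero entries, use (14).
- If its only nonzero entry is $t\ne\pm1$, use (13) with $\ell(t)\ge\sqrt5$.
- If its only nonzero entry is $-1$, then $\varepsilon_a=0$. Indeed, if $b,b'\in B$ and $b+b'\equiv0$, then $b'=-b$ because $\|b+b'\|\le4r_1<q$. Membership in the ball then gives $\|b\|^2\le\pm2\langle b,z\rangle$ for both signs, which forces $b=0$.

Thus $D_k\le e^{-N}+(9D_*^2)^k\,0.9^N$. Finally, $q^k\alpha\le q^k(2h/q)^N\le(2q^{-3R_0/4})^N$. A sufficiently small $c_1$ completes the proof. ∎

Let $E(z)$ be the error probability given $Z=z$. Put $m=\lfloor c_1N\rfloor$ and $c_2=c_1/6$. There are three cases with $\|z\|\ge r_0$.

First suppose $\|z\|\le r_1$ and $\lambda=\lambda(z)\le c_2N$. We have $|(1-\alpha)^{M-1}-e^{-\lambda}|\le\alpha+M\alpha^2$ and $M\ge N^{N/2}$. Lemmas 4 and 8 therefore give
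$$|E(z)-\varphi(\lambda)|\le\frac{2\lambda^m}{m!}+e^{-c_1N}(e^\lambda-1)+\frac{\lambda(1+\lambda)}M\le Ce^{-cN}\varphi(\lambda).$$

Next suppose $\|z\|\le r_1$ and $\lambda>c_2N$. Apply the same estimate after thinning by $c_2N/\lambda$. It shows that $E(z)=1-O(e^{-cN})$, and the same is true of $\varphi(\lambda)$.

Finally suppose $\|z\|>r_1$. Then ${\rm Ball}(z,\|z\|)$ contains ${\rm Ball}(z',r_1)$, where $z'=r_1z/\|z\|$. The second case applies to $z'$, so again both $E(z)$ and $\varphi(\lambda(z))$ are $1-O(e^{-cN})$.

Integrating and using (10), we obtain
$$|P_{\rm lat}-P_*|\le Ce^{-cN}P_*+e^{-N}P_{\rm Poi}.\tag{15}$$

### 6.2 Replacing point counts by volumes

For $u\in[0,1)^N$ let $n_r(u)=|\mathbb Z^N\cap{\rm Ball}(u,r)|$. Its mean over $u$ is $w=V_Nr^N$. Put $\vartheta^2=\int(n_r(u)/w-1)^2\,du$.

**Lemma 9.** *For all $r\ge r_0$, we have $\vartheta\le Ce^{-c\min(N,h^2)}$.*

*Proof.* Write $r=s\sqrt N$ and $\nu=N/2$. By Parseval's identity,
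$$\vartheta^2=\sum_{k\in\mathbb Z^N\setminus\{0\}}\Psi(2\pi r\|k\|)^2,\qquad\Psi(x)=\Gamma(\nu+1)(2/x)^\nu J_\nu(x).$$
We use two facts about Bessel functions.

- We have $\Psi(x)=\prod_i(1-x^2/j_{\nu,i}^2)$, where the positive zeros of $J_\nu$ satisfy $j_{\nu,i}>\nu$ and $\sum_ij_{\nu,i}^{-2}=1/(4\nu+4)$ [11, Chapter XV].
- We have $|J_\nu(x)|\le x^{-1/3}$ for $\nu,x>0$ [12].

Let $k_0=\nu/(2\pi r)=\sqrt N/(4\pi s)$. The first fact gives $\Psi(x)^2\le e^{-x^2/(N+2)}$ for $x\le\nu$. So the terms with $\|k\|\le k_0$ contribute at most
$$\sum_{k\ne0}e^{-s^2\|k\|^2}\le(1+3e^{-s^2})^N-1\le Ce^{-ch^2},$$
because $s\ge a_0h\ge a_0N^{R_0/2}$.

By the second fact and Stirling's formula, a term with $\|k\|>k_0$ is at most $CN(2/e)^N(k_0/\|k\|)^{N+2/3}$. For $t\ge1$, (12) gives
$$\#\{k:\|k\|\le tk_0\}\le e^{sk_0^2}\Big(\sum_{j\in\mathbb Z}e^{-sj^2/t^2}\Big)^N\le e^{N/s}\big(1+t\sqrt{\pi/s}\big)^N\le e^{o(N)}t^N.$$
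Therefore
$$\sum_{\|k\|>k_0}\Big(\frac{k_0}{\|k\|}\Big)^{N+2/3}\le(N+\tfrac23)\,e^{o(N)}\int_1^\infty t^{-5/3}\,dt=e^{o(N)}.$$
These terms contribute at most $(2/e+o(1))^N$ to $\vartheta^2$. ∎

The next step is the unfolding behind Bieberbach's theorem that Brillouin zones have equal volume. For almost every $u$, the points of $u+\mathbb Z^N$ have distinct norms. If $z$ is the $(j+1)$-st shortest of them, then $\lambda(z)=pj$. Put $\Phi(t)=\int_0^t\varphi(pt')\,dt'$. Then
$$I(r):=\int_{\|z\|\le r}\varphi(\lambda(z))\,dz=\int\sum_{j=0}^{n_r(u)-1}\varphi(pj)\,du,$$
$$I_0(r):=\int_{\|z\|\le r}\varphi(\lambda_0(z))\,dz=\Phi(w).$$
Since $\varphi$ is increasing and concave with $\varphi(0)=0$, we have $\Phi(w)\ge w\varphi(pw)/2$. For the same reason, for each integer $n\ge0$ and $d=|n/w-1|$,
$$\Big|\sum_{j<n}\varphi(pj)-\Phi(n)\Big|\le\varphi(pn),\qquad|\Phi(n)-\Phi(w)|\le w\varphi(pw)(d+d^2).$$
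Integrate over $u$, using Jensen's inequality for the first error and Cauchy–Schwarz for the second. This gives
$$|I(r)-I_0(r)|\le2(\vartheta+\vartheta^2+1/w)\,I_0(r).$$
Here $w\ge e^N$ when $r\ge r_0$.

The law of $Z$ is a mixture of uniform laws on centred balls, with radius distributed as $\sigma_1\chi_{N+2}$. This radius stochastically dominates $\|Z\|$, so (10) bounds the weight of the radii below $r_0$. Lemma 9 now gives
$$|P_*-P_{\rm Poi}|\le Ce^{-c\min(N,h^2)}P_{\rm Poi}.$$
Together with (15), this proves (1).

### 6.3 Evaluating $P_{\rm Poi}$

In law, $\lambda_0(Z)=(\chi_N^2/t_N)^{N/2}$, where by Stirling's formula
$$t_N=2e\mu\,\Gamma(N/2+1)^{2/N}=\mu N+\mu\log(\pi N)+o(1).$$
A change of variables gives
$$P_{\rm Poi}=(e\mu)^{N/2}e^{-t_N/2}\int_0^\infty\varphi(x)\,e^{-t_N(x^{2/N}-1)/2}\,dx.$$
The exponential in the integrand tends to $x^{-\mu}$ and is at most $x^{-t_N/N}$. For $1<\mu<2$, dominated convergence shows that the integral tends to
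$$\int_0^\infty(1-e^{-x})x^{-\mu}\,dx=\frac{\Gamma(2-\mu)}{\mu-1}.$$
This is the first case of (2).

For $\mu\ge2$, we start from
$$\mathbb E\lambda_0=(e\mu)^{-N/2}\frac{\Gamma(N)}{\Gamma(N/2)\Gamma(N/2+1)}\sim\frac{(4/(e\mu))^{N/2}}{\sqrt{2\pi N}}.$$
Biasing the law of $\chi_N^2$ by $\lambda_0$ gives the law of $\chi^2_{2N}$. So $P_{\rm Poi}/\mathbb E\lambda_0=\mathbb E[\varphi(X)/X]$, where $X=(\chi^2_{2N}/t_N)^{N/2}$.

If $\mu>2$, then $X\to0$ in probability, and the ratio tends to $1$. If $\mu=2$, then $N^{-1/2}\log X$ converges in law to a nondegenerate centred normal variable, and the ratio tends to $\frac12$. This proves (2). ∎

## 7. A by-product: the minimum distance

Fix $q$, and let $K/N$ stay in a compact subset of $(0,1)$. Hao, Huang, Livshyts and Tikhomirov [13] compared the minimum distance of a uniformly random $[N,K]$ linear code with the least weight among $(M-1)/(q-1)$ independent uniform words. They showed that the two distribution functions differ by $O(e^{-c\sqrt N})$. Lemma 4 improves this.

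**Corollary 10.** *The two distribution functions differ uniformly by $O(e^{-cN})$.*

*Proof.* The matrix $G$ has full rank except with probability at most $q^{K-N}$. So we may work with $S=\{u\ne0:{\rm wt}(uG)\le d\}$. Let $\alpha$ be the density of the Hamming ball of radius $d$. Let $S'$ contain each punctured line through $0$ independently with probability $\alpha$. Both sets have type $(\alpha,\Omega)$, where $\Omega_k$ consists of the nonzero multiples of unit vectors.

For small $d/N$, both sets are nonempty with probability at most $\lambda\le e^{-cN}$. The remaining $d$ with $\lambda\le N$ have $d/N$ in a compact subinterval of $(0,1-1/q)$.

In that range, [13, Proposition 3.2] states the following. A linear combination, with at least two nonzero coefficients, of independent uniform points of the ball lies in the ball with probability at most $Ce^{-cN}$, uniformly in the number of terms. Also $\alpha\le e^{-cN}$ in that range. So Lemma 4 bounds the difference by $Ce^{-cN}e^{q\lambda}$. This is exponentially small when $\lambda\le c'N$, for a small $c'>0$.

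In the same range, increasing $d$ by one multiplies $\lambda$ by a bounded factor. So the last $d$ with $\lambda\le c'N$ has $\lambda\ge c''N$. At that $d$ we have $\Pr(S'=\emptyset)\le e^{-\lambda/q}$, so both distribution functions are $1-O(e^{-cN})$. Monotonicity covers all larger $d$. ∎
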